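\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{The complete Erd\H os--Ko--Rado theorem for $\{0,\pm1\}$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $\{0,\pm1\}$-vectors of length $n$ with $k$ coordinates $+1$ and $l$ coordinates $-1$, where $k>l\ge1$ and $n\ge 2k$. For all $n,k,l$ we find the largest number of such vectors no two of which have the smallest possible scalar product $-2l$, and we describe all extremal families. There is a single phase transition, at $n=k(k+l-1)/l$. Frankl and Kupavskii had solved the case $l=1$; for $l\ge2$ they had found the maximum for $n\le 3k-l$ and, up to an additive term depending on $k$ and $l$, for large $n$. The result also settles Metsch's Erd\H os--Ko--Rado problem for flags consisting of two sets.
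\end{abstract}

\section{Introduction}

Put $[n]=\{1,\ldots,n\}$. When subsets of $[n]$ are replaced by their characteristic vectors, intersection sizes become scalar products. In this way intersection theorems lead to geometric results, such as those of Frankl and Wilson \cite{FW} on the chromatic number of the space and of Kahn and Kalai \cite{KK} on Borsuk's problem. Raigorodskii \cite{Rai} showed that one can gain by allowing coordinates equal to $-1$ as well. This led Frankl and Kupavskii \cite{FK1} to study the Erd\H os--Ko--Rado problem for $\{0,\pm1\}$-vectors. Here we solve that problem for all values of the parameters. We begin with the definitions.

\begin{defn}
For $k,l\ge0$ and $n\ge k+l$, let $\V(n,k,l)$ consist of the vectors $v\in\{0,\pm1\}^n$ for which $S_+(v)=\{i:v_i=1\}$ has size $k$ and $S_-(v)=\{i:v_i=-1\}$ has size $l$.
\end{defn}

Let $k\ge l$ and $n\ge 2k$. The smallest scalar product of two vectors $v,w\in\V(n,k,l)$ is $-2l$. It is attained exactly when
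$$S_+(v)\cap S_+(w)=\emptyset,\qquad S_-(v)\subset S_+(w),\qquad S_-(w)\subset S_+(v),$$
that is, when $v+w\in\{0,1\}^n$. Such $v$ and $w$ are called \textit{antipodal}.

\begin{defn}
A family $\F\subset\V(n,k,l)$ is \emph{intersecting} if it contains no antipodal pair. The largest size of such a family is denoted by $m(n,k,l)$, and an intersecting family of this size is called \emph{maximum}.
\end{defn}

For $l=0$ these are the usual intersecting families of $k$-sets.

\begin{thm}[Erd\H os, Ko, Rado \cite{EKR}]\label{thmekr}
If $n\ge 2k>0$, then $m(n,k,0)=\binom{n-1}{k-1}=\frac kn\binom nk$.
\end{thm}

For $l\ge1$ two constructions compete, both going back to \cite{FK1}.

\begin{defn}
Put $\E(n,k,l)=\{v\in\V(n,k,l):v_1=1\}$. For $\G\subset\V(n,k,l)$ put
$$\PP(\G)=\{(v,0):v\in\G\}\cup\{w\in\V(n+1,k,l):w_{n+1}=-1\}.$$
\end{defn}

The family of all vectors with $v_p=1$ is called the \textit{star} with centre $p$. Stars are intersecting, and $\PP(\G)$ is intersecting whenever $\G$ is. The latter gives
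\begin{equation}\label{eqlow}
m(n+1,k,l)\ge m(n,k,l)+\binom n{k+l-1}\binom{k+l-1}{l-1}.
\end{equation}

Frankl and Kupavskii \cite{FK1} proved that for $l=1$ the star is maximum if $2k\le n\le k^2$, and that \eqref{eqlow} is an equality if $n\ge k^2$. For general $l$ they showed in \cite{FK2} that the star is maximum if $2k\le n\le 3k-l$, and they found the asymptotics of $m(n,k,l)$ as $n\to\infty$. In \cite{FK3} they proved equality in \eqref{eqlow} for $n\ge5k^2$ if $k>l+1$, and for $n\ge2k^3$ if $k=l+1$. This determines $m(n,k,l)$ for large $n$ up to an unknown additive function of $k$ and $l$. They also suggested that equality should hold from $n=(k+l)(k+l-1)/l$ on.

We show that there is no intermediate regime between the two constructions. The transition takes place at
$$\tau=\tau(k,l):=\frac{k(k+l-1)}l.$$

\begin{thm}\label{thmsmall}
Let $k>l\ge1$. For $2k\le n\le\tau+1$ we have
$$m(n,k,l)=|\E(n,k,l)|=\binom{n-1}{k+l-1}\binom{k+l-1}{l}.$$
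\end{thm}

\begin{thm}\label{thmbig}
Let $k>l\ge1$. For $n\ge\tau$ we have
$$m(n+1,k,l)=m(n,k,l)+\binom n{k+l-1}\binom{k+l-1}{l-1}.$$
\end{thm}

Neither range can be extended (see Proposition \ref{propinc}), and the range in Theorem \ref{thmbig} contains the one suggested in \cite{FK3}. Summing the increments gives a closed formula.

\begin{cor}
Let $k>l\ge1$ and $q=\lceil\tau\rceil$. For $n\ge q$ we have
$$m(n,k,l)=\binom{q-1}{k+l-1}\binom{k+l-1}{l}+\left(\binom n{k+l}-\binom q{k+l}\right)\binom{k+l-1}{l-1}.$$
\end{cor}

Which families attain these values? For $n=2k$ two vectors are antipodal iff their sets $S_+$ are complementary. So a maximum family is obtained by choosing one set from each complementary pair of $k$-sets and taking all $v$ for which $S_+(v)$ is chosen. The next theorem covers all larger $n$.

\begin{thm}\label{thmext}
Let $k>l\ge1$ and $n>2k$. Up to a permutation of the coordinates, the maximum families in $\V(n,k,l)$ are
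\begin{itemize}
\item[(a)] the star $\E(n,k,l)$ alone, if $n<\tau+1$;
\item[(b)] the families $\PP(\G)$ with $\G$ maximum in $\V(n-1,k,l)$, if $n>\tau+1$;
\item[(c)] the families of both these kinds, if $n=\tau+1$.
\end{itemize}
\end{thm}

In particular, if $\tau$ is not an integer, then for every $n>2k$ the maximum family is unique up to a permutation of the coordinates.

The same problem has been studied in another language. Metsch \cite{Me} calls two chains of subsets of $[n]$ (\textit{flags}) in general position if $X\cap Y=\emptyset$ or $X\cup Y=[n]$ for every member $X$ of the first and every member $Y$ of the second. He asked for the largest number of flags with prescribed sizes of members, no two of which are in general position. For flags with two members, of sizes $a<b$, he reduced the question to the case $a<n/2<b$, $a+b<n$. In this case the map $v\mapsto\big(S_-(v),[n]\setminus S_+(v)\big)$ shows that the answer is $m(n,n-b,a)$. Metsch constructed the families obtained from a star by iterating $\PP$ and found the largest among them, which amounts to computing $\tau$. Theorems \ref{thmsmall} and \ref{thmbig} show that these examples are always optimal, and so solve his problem for flags with two members.

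The case $(k,l)=(2,1)$ was also settled by Adachi and Nozaki \cite{AN} and by Metsch \cite{Me}, and the case $(3,1)$ by Heering \cite{He}. Theorem \ref{thmext} gives three maximum families for $(k,l)=(2,1)$, $n\ge5$, and fourteen for $(n,k,l)=(7,3,2)$. Both numbers agree with the computer-assisted results in \cite{Me}.

The parameters not covered above are degenerate. If $k=l$, then $v$ is antipodal only to $-v$, so the maximum is $\frac12|\V(n,k,k)|$. If $k<l$, we change all signs. If $k+l\le n<2k$, then the scalar product is smallest iff $S_+(v)\cup S_+(w)=[n]$, and, as noted in \cite{FK2}, the problem reduces to Theorem \ref{thmekr}.

Section \ref{secsum} outlines the arguments. In Section \ref{seccon} we compare the constructions, and in Section \ref{secaux} we collect the tools. Theorems \ref{thmsmall}, \ref{thmbig} and \ref{thmext} are proved in Sections \ref{secsmall}, \ref{secbig} and \ref{secext}. The only results used without proof are Theorem \ref{thmekr} and the basic properties of shifting.

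Unless stated otherwise, $k>l\ge1$, $n\ge2k$ and $\tau=\tau(k,l)$.

\section{Summary}\label{secsum}

As in \cite{FK1}, we take a shifted intersecting family and split it according to the last coordinate. The vectors ending in $0$ are handled by induction. To treat the others we fix one more coordinate $i$, and look at the vectors with $(v_i,v_n)=(1,-1)$ and those with $(v_i,v_n)=(-1,1)$. For $l=1$ this is the step by which \cite{FK1} arrives at two nested cross-intersecting families of sets. In general we get two nested families in $\V(n-2,k-1,l-1)$ with no antipodal pair between them.

An inequality of Zhang for vertex-transitive graphs bounds such a pair in terms of $m(n-2,k-1,l-1)$ alone. This makes an induction on $l$ possible. The induction loses nothing, because passing from $(k,l)$ to $(k-1,l-1)$ uses up two coordinates and lowers $\tau$ by at most two. The outcome is a linear inequality between the numbers of vectors ending in $-1$ and in $+1$ (Lemma \ref{lemkey}). Above the threshold it shows that it never pays to use vectors ending in $+1$, which gives Theorem \ref{thmbig}.

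Below the threshold such vectors do pay, so we must also show that there are no more of them than in a star. For this we prove a more general statement (Theorem \ref{thmgen}). In it a pair with disjoint sets $S_+$ is forbidden as soon as $s$ of the $-1$'s of each vector face $+1$'s of the other. For a shifted family, passing to the vectors ending in $+1$ replaces $(k,s)$ by $(k-1,s-1)$, and so the general statement can be proved by induction. For $l=1$ this gives a proof of the theorem of \cite{FK1} that needs neither the Kruskal--Katona theorem nor bounds on diversity.

For Theorem \ref{thmext} we first follow the cases of equality for shifted families, and then undo the shifts one at a time.

\section{Comparing the constructions}\label{seccon}

It is convenient to work with densities. For $\F\subset\V(n,k,l)$ put
$$\mu(\F)=\frac{|\F|}{|\V(n,k,l)|},\qquad \rho(n,k,l)=\frac{m(n,k,l)}{|\V(n,k,l)|}.$$
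A star has density $k/n$. Take the vectors of $\F$ that end in $1$, $0$ and $-1$, respectively, and delete their last coordinate. This gives three families
$$\F^+\subset\V(n-1,k-1,l),\qquad\F^0\subset\V(n-1,k,l),\qquad\F^-\subset\V(n-1,k,l-1),$$
whose densities are taken in the sets displayed. For any $k,l\ge1$ and $n>k+l$ we have
\begin{equation}\label{eqsplit}
n\mu(\F)=k\mu(\F^+)+(n-k-l)\mu(\F^0)+l\mu(\F^-).
\end{equation}

Next we record some properties of $\tau$. Clearly $\tau\ge2k$. With $d=k-l$ we have $\tau=2l+3d-1+d(d-1)/l$. Hence, with the convention $\tau(k,0)=\infty$,
\begin{equation}\label{eqtau}
\tau(k-1,l-1)\ge\tau(k,l)-2.
\end{equation}
Moreover, $l(\tau-1)=(k-1)(k+l)$ and $l(\tau+1)=k(k+l)-d$, so
\begin{equation}\label{eqtau2}
\frac{k-1}{\tau-1}=\frac l{k+l}<\frac k{\tau+1}.
\end{equation}

\begin{prop}\label{propinc}
The difference $|\E(n+1,k,l)|-|\PP(\E(n,k,l))|$ has the same sign as $\tau-n$.
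\end{prop}
\begin{proof}
The operation $\PP$ adds $\binom n{k+l-1}\binom{k+l-1}{l-1}$ vectors, while
\[|\E(n+1,k,l)|-|\E(n,k,l)|=\binom{n-1}{k+l-2}\binom{k+l-1}l=\frac\tau n\binom n{k+l-1}\binom{k+l-1}{l-1}.\qedhere\]
\end{proof}

This suggests the following combination of the two constructions:
$$\CC(n,k,l)=\begin{cases}\E(n,k,l)&\text{if }2k\le n\le\tau+1,\\ \PP(\CC(n-1,k,l))&\text{if }n>\tau+1.\end{cases}$$
Together, Theorems \ref{thmsmall} and \ref{thmbig} say that $\CC(n,k,l)$ is maximum. We need one estimate of its density.

\begin{prop}\label{propdens}
If $n>\tau+1$, then $\mu(\CC(n,k,l))<k/(\tau+1)$.
\end{prop}
\begin{proof}
Write $c_n=\mu(\CC(n,k,l))$. By \eqref{eqsplit}, $nc_n=(n-k-l)c_{n-1}+l$. Suppose first that $n-1\le\tau+1$, so that $c_{n-1}=k/(n-1)$. Since $n-1>\tau>k+l$, \eqref{eqtau2} gives $l/(n-1)<k/(\tau+1)$. Hence
$$nc_n=k-\frac{l\tau}{n-1}+l=k+\frac{l(n-1-\tau)}{n-1}<k+\frac{k(n-1-\tau)}{\tau+1}=\frac{nk}{\tau+1}.$$
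For larger $n$ the claim follows by induction from \eqref{eqtau2}, because $c_n$ is a convex combination of $c_{n-1}$ and $l/(k+l)$.
\end{proof}

\section{Auxiliary results}\label{secaux}

\subsection{Shifting}

For $i<j$ and a vector $v$, let $v_{i,j}$ be obtained from $v$ by interchanging coordinates $i$ and $j$ if $v_i<v_j$, and let $v_{i,j}=v$ otherwise. The \textit{$(i,j)$-shift} of a family $\F$ is
$$\F_{i,j}=\{v_{i,j}:v\in\F\}\cup\{v\in\F:v_{i,j}\in\F\}.$$
The family $\F$ is \textit{shifted} if $v_{i,j}\in\F$ for all $v\in\F$ and $i<j$. In that case $\F^+,\F^0,\F^-$ are shifted too.

\begin{lem}[{\cite[Section 4.1]{FK1}}]\label{lemshift}
An $(i,j)$-shift of an intersecting family in $\V(n,k,l)$ is an intersecting family of the same size. Every family can be turned into a shifted one by finitely many shifts.
\end{lem}

In the rest of this subsection we do not assume that $k>l$.

\begin{lem}\label{lemzero}
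Let $k,l\ge1$ and $n>k+l$. If $\F\subset\V(n,k,l)$ is shifted, then $\mu(\F^0)\le\mu(\F^-)$.
\end{lem}
\begin{proof}
Choose $v\in\V(n-1,k,l)$ uniformly at random, and replace a uniformly chosen $-1$ in it by $0$. The resulting vector $v'$ is uniform in $\V(n-1,k,l-1)$. If $(v,0)\in\F$, then $(v',-1)\in\F$, since $\F$ is shifted.
\end{proof}

\begin{defn}
Let $0\le s\le l$. Two vectors $v,w\in\V(n,k,l)$ are \emph{$s$-antipodal} if
$$S_+(v)\cap S_+(w)=\emptyset,\qquad|S_-(v)\cap S_+(w)|\ge s,\qquad|S_-(w)\cap S_+(v)|\ge s.$$
\end{defn}

Thus $l$-antipodal means antipodal, and decreasing $s$ makes more pairs $s$-antipodal.

\begin{lem}\label{lemplus}
Let $1\le s\le l$, $s<k$ and $n\ge2k$. If $\F\subset\V(n,k,l)$ is shifted and has no $s$-antipodal pair, then $\F^+$ has no $(s-1)$-antipodal pair.
\end{lem}
\begin{proof}
Otherwise there are $v,w\in\F$ such that $S_+(v)\cap S_+(w)=\{n\}$ and each of the sets $S_-(v)\cap S_+(w)$, $S_-(w)\cap S_+(v)$ has at least $s-1$ elements. The set $S_+(v)\cup S_+(w)$ has size $2k-1<n$. Choose $p$ outside it, with $w_p=-1$ if possible. Let $v'\in\F$ be obtained from $v$ by interchanging coordinates $p$ and $n$. Then $S_+(v')=(S_+(v)\setminus\{n\})\cup\{p\}$ is disjoint from $S_+(w)$.

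We have $|S_-(w)\cap S_+(v')|\ge s$. Indeed, if $w_p=-1$, then this intersection has gained the element $p$. If such a choice of $p$ was impossible, then all $l$ elements of $S_-(w)$ lie in $S_+(v)\setminus\{n\}$.

Since $p\notin S_+(w)$, the set $S_-(v')\cap S_+(w)$ contains $S_-(v)\cap S_+(w)$. If $v'_n=-1$, then it also contains $n$. If $S_-(v')\subset S_+(w)$, then it has $l$ elements. In both cases $v'$ and $w$ are $s$-antipodal. In the remaining case $v'_n=0$ and there is $r\in S_-(v')\setminus S_+(w)$. Interchanging coordinates $r$ and $n$ of $v'$, we get $v''\in\F$ with $S_+(v'')=S_+(v')$ and
$$S_-(v'')\cap S_+(w)=\big(S_-(v')\cap S_+(w)\big)\cup\{n\}.$$
So $v''$ and $w$ are $s$-antipodal. Each case contradicts the assumption on $\F$.
\end{proof}

\subsection{The graph of antipodal pairs}

In this subsection $k>l\ge0$ and $n>2k$. Write $V=\V(n,k,l)$ and $\rho=\rho(n,k,l)$. Let $\Gamma(n,k,l)$ be the graph on $V$ whose edges are the antipodal pairs, so that its independent sets are the intersecting families. The symmetric group $\mathfrak S_n$ acts on this graph by permuting coordinates, and the action on $V$ is transitive. Every vertex has a neighbour, so $0<\rho<1$.

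\begin{lem}\label{lemblock}
Suppose that $R\subset V$ contains an edge, and that for every $\sigma\in\mathfrak S_n$ either $\sigma R=R$ or $\sigma R\cap R=\emptyset$. Then $R=V$. In particular, $\Gamma(n,k,l)$ is connected.
\end{lem}
\begin{proof}
Let $v,w\in R$ be antipodal. A permutation that fixes $v$ or $w$ must map $R$ to itself. This applies to every transposition $(i\,j)$ with $v_i=v_j$ or $w_i=w_j$. Each pair $(v_i,w_i)$ belongs to the list
$$(1,-1),\quad(1,0),\quad(0,0),\quad(0,1),\quad(-1,1).$$
The three middle pairs do occur, since $k>l$ and $n>2k$, and consecutive pairs in the list agree in one entry. Hence our transpositions form a connected graph on $[n]$, and so they generate $\mathfrak S_n$. Thus $R$ is invariant under $\mathfrak S_n$, and $R=V$. For the last assertion, take $R$ to be a connected component.
\end{proof}

Let $N(Y)$ denote the set of vertices that have a neighbour in $Y$. The inequality in the next lemma holds in every vertex-transitive graph and is due to Zhang \cite{Zh}. The idea of studying equality through blocks of imprimitivity is also his. We include a full proof.

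\begin{lem}\label{lemexp}
Every independent set $Y$ in $\Gamma(n,k,l)$ satisfies
$$|N(Y)|\ge\Big(\frac1\rho-1\Big)|Y|.$$
If equality holds, then $Y$ is empty or maximum.
\end{lem}
\begin{proof}
Put $R(Y)=V\setminus(Y\cup N(Y))$. For every maximum independent set $I$ the set $Y\cup(I\cap R(Y))$ is independent, so $|Y|+|I\cap R(Y)|\le\rho|V|$. Replacing $I$ by $\sigma I$ and averaging over $\sigma\in\mathfrak S_n$, we obtain
\begin{equation}\label{eqtight}
|Y|+\rho|R(Y)|\le\rho|V|,
\end{equation}
which is the required inequality. Call $Y$ \textit{tight} if equality holds. In that case all the averaged inequalities are equalities, so $Y\cup(I\cap R(Y))$ is maximum for every maximum $I$.

Let $Y,Y'$ be tight, and put $R=R(Y)$, $R'=R(Y')$ and $Z=Y\cup(Y'\cap R)$. We claim that $Z$ is tight and $R(Z)=R\cap R'$. For a maximum $I$ the set $I'=Y'\cup(I\cap R')$ is maximum. Hence so is $Y\cup(I'\cap R)$, which is the disjoint union of $Z$ and $I\cap R\cap R'$. Thus $Z$ is independent, and averaging gives $|Z|+\rho|R\cap R'|=\rho|V|$. Since $Z\subset Y\cup Y'$, we have $R(Z)\supset R\cap R'$. Comparing this with \eqref{eqtight} for $Z$ proves the claim.

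Now suppose that some tight set is neither empty nor maximum. Among the tight sets $Y$ with $R(Y)\ne\emptyset$ choose one for which $R=R(Y)$ is smallest. Then $R\ne V$. For every $\sigma$ the set $\sigma Y$ is tight and $R(\sigma Y)=\sigma R$. By the claim and the minimality of $R$, either $\sigma R=R$ or $\sigma R\cap R=\emptyset$. Moreover, $R$ contains an edge, since otherwise $Y\cup R$ would be an independent set of size $|Y|+|R|>|Y|+\rho|R|=\rho|V|$. This contradicts Lemma \ref{lemblock}.
\end{proof}

\subsection{An inequality for the last coordinate}

We return to $k>l\ge1$. Let $\F\subset\V(n,k,l)$ and $i\in[n-1]$. Let $\A_i$ be obtained from the vectors $v\in\F$ with $(v_i,v_n)=(1,-1)$ by deleting these two coordinates. Define $\B_i$ in the same way from the vectors with $(v_i,v_n)=(-1,1)$. We regard both as subfamilies of $\V(n-2,k-1,l-1)$, with coordinates indexed by $[n-1]\setminus\{i\}$. Every vector of $\F^-$ contributes to $k$ of the families $\A_i$, and every vector of $\F^+$ to $l$ of the families $\B_i$. Also
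$$(n-1)|\V(n-2,k-1,l-1)|=k|\V(n-1,k,l-1)|=l|\V(n-1,k-1,l)|.$$
Therefore
\begin{equation}\label{eqavg}
\mu(\F^-)=\frac1{n-1}\sum_{i=1}^{n-1}\mu(\A_i),\qquad\mu(\F^+)=\frac1{n-1}\sum_{i=1}^{n-1}\mu(\B_i).
\end{equation}

\begin{lem}\label{lemkey}
Let $n>2k$ and $\rho'=\rho(n-2,k-1,l-1)$. If $\F\subset\V(n,k,l)$ is shifted and intersecting, then
\begin{equation}\label{eqkey}
\mu(\F^-)+\Big(\frac1{\rho'}-1\Big)\mu(\F^+)\le1.
\end{equation}
In the case of equality every $i\in[n-1]$ is of one of the following two types:
\begin{itemize}
\item[(I)] $\B_i=\emptyset$ and $\A_i=\V(n-2,k-1,l-1)$;
\item[(II)] $\A_i=\B_i$, and this family is maximum in $\V(n-2,k-1,l-1)$.
\end{itemize}
\end{lem}
\begin{proof}
An antipodal pair $u\in\A_i$, $u'\in\B_i$ would extend to an antipodal pair in $\F$. So $\A_i$ is disjoint from $N(\B_i)$ in $\Gamma(n-2,k-1,l-1)$. Since $\F$ is shifted, $\B_i\subset\A_i$, and hence $\B_i$ is independent. By Lemma \ref{lemexp},
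$$\mu(\A_i)+\Big(\frac1{\rho'}-1\Big)\mu(\B_i)\le\mu(\A_i)+\mu(N(\B_i))\le1.$$
Averaging over $i$ gives \eqref{eqkey}. If equality holds, then for each $i$ the family $\B_i$ is empty or maximum, and $\A_i$ is the complement of $N(\B_i)$. If $\B_i$ is maximum, this complement is $\B_i$ itself.
\end{proof}

\section{Proof of Theorem \ref{thmsmall}}\label{secsmall}

A star has density $k/n$. So, by Lemma \ref{lemshift}, Theorem \ref{thmsmall} follows from the case $s=l$ of the next statement, in which $l\ge k$ is allowed.

\begin{thm}\label{thmgen}
Let $0\le s\le l$, $s<k$, $n>k+l$ and
$$2k\le n\le\tau(k,s)+1+l-s.$$
If $\F\subset\V(n,k,l)$ is shifted and has no $s$-antipodal pair, then $\mu(\F)\le k/n$.
\end{thm}
\begin{proof}
We use induction on $n$, for all $k,l,s$ simultaneously. If $s=0$ or $n=2k$, then any two vectors with disjoint sets $S_+$ are $s$-antipodal. So the sets $S_+(v)$, $v\in\F$, pairwise intersect, and Theorem \ref{thmekr} gives the bound. From now on let $s\ge1$ and $n>2k$.

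By Lemma \ref{lemplus}, the shifted family $\F^+\subset\V(n-1,k-1,l)$ has no $(s-1)$-antipodal pair. By \eqref{eqtau},
$$2(k-1)\le n-1\le\tau(k,s)+l-s\le\tau(k-1,s-1)+1+l-(s-1).$$
Thus the induction hypothesis applies and gives
\begin{equation}\label{eqplus}
\mu(\F^+)\le\frac{k-1}{n-1}.
\end{equation}
We distinguish two cases.

\medskip
\textbf{(i)} Assume that $s<l$. The shifted family $\F^-\subset\V(n-1,k,l-1)$ has no $s$-antipodal pair, and $2k\le n-1\le\tau(k,s)+1+(l-1)-s$. By Lemma \ref{lemzero} and induction, $\mu(\F^0)\le\mu(\F^-)\le k/(n-1)$. Now \eqref{eqsplit} and \eqref{eqplus} give
$$n\mu(\F)\le k\cdot\frac{k-1}{n-1}+(n-k)\cdot\frac k{n-1}=k.$$

\textbf{(ii)} Assume that $s=l$. Then $k>l$, the family $\F$ is intersecting, and $n\le\tau+1$. By induction, $\mu(\F^0)\le k/(n-1)$. By \eqref{eqtau} we have $2(k-1)<n-2\le\tau(k-1,l-1)+1$. So the induction hypothesis, applied to a shifted maximum family in $\V(n-2,k-1,l-1)$, shows that
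\begin{equation}\label{eqrho}
\rho(n-2,k-1,l-1)=\frac{k-1}{n-2}.
\end{equation}
Hence \eqref{eqkey} reads $\mu(\F^-)\le1-\frac{n-k-1}{k-1}\mu(\F^+)$. Note that
$$k-\frac{l(n-k-1)}{k-1}=\frac{l(\tau+1-n)}{k-1}\ge0.$$
Using first \eqref{eqkey} and then \eqref{eqplus}, we get
\begin{equation}\label{eqchain}
k\mu(\F^+)+l\mu(\F^-)\le l+\frac{l(\tau+1-n)}{k-1}\,\mu(\F^+)\le\frac{l\tau}{n-1}=\frac{k(k+l-1)}{n-1}.
\end{equation}
Finally, by \eqref{eqsplit},
\[n\mu(\F)\le\frac{k(k+l-1)}{n-1}+(n-k-l)\cdot\frac k{n-1}=k.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thmbig}}\label{secbig}

We use induction on $l$ and write $n$ in place of $n+1$, so that $n\ge\tau+1>2k$. Put $\rho'=\rho(n-2,k-1,l-1)$ and $\tau'=\tau(k-1,l-1)$. We claim that
\begin{equation}\label{eqrhobig}
\rho'\le\frac{k-1}{\tau-1},\qquad\text{with strict inequality if }n>\tau+1.
\end{equation}
Suppose that $n-2\le\tau'+1$, which is always so for $l=1$. Then $\rho'=(k-1)/(n-2)$ by Theorem \ref{thmekr} or Theorem \ref{thmsmall}, and \eqref{eqrhobig} follows. Otherwise $l\ge2$, and $\CC(n-2,k-1,l-1)$ is maximum by Theorem \ref{thmsmall} and the induction hypothesis. Then Proposition \ref{propdens} and \eqref{eqtau} give
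$$\rho'<\frac{k-1}{\tau'+1}\le\frac{k-1}{\tau-1}.$$
This proves \eqref{eqrhobig}. By \eqref{eqtau2}, it means that $1/\rho'-1\ge k/l$, with strict inequality if $n>\tau+1$.

Let $\F\subset\V(n,k,l)$ be a shifted maximum family. By Lemma \ref{lemkey},
\begin{equation}\label{eqbig}
k\mu(\F^+)+l\mu(\F^-)\le l\Big(\mu(\F^-)+\Big(\frac1{\rho'}-1\Big)\mu(\F^+)\Big)\le l.
\end{equation}
Multiplying by $|\V(n,k,l)|/n$, we obtain
$$|\F^+|+|\F^-|\le|\V(n-1,k,l-1)|=\binom{n-1}{k+l-1}\binom{k+l-1}{l-1}.$$
Since $\F^0$ is intersecting, $|\F^0|\le m(n-1,k,l)$. The sum of these two bounds matches the lower bound \eqref{eqlow}. \qed

\section{Proof of Theorem \ref{thmext}}\label{secext}

Let $n>2k$. Call a maximum family $\F\subset\V(n,k,l)$ \textit{standard} if there is a coordinate $p$ such that either $v_p=1$ for all $v\in\F$, or $v_p\ne1$ for all $v\in\F$. In the first case $\F$ is a star. In the second case, after $p$ is moved to the last position, $\F$ lies in the intersecting family $\PP(\F^0)$. As $\F$ is maximum, $\F=\PP(\F^0)$ and $\F^0$ is maximum.

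Theorems \ref{thmsmall} and \ref{thmbig} and Proposition \ref{propinc} show that a star has size $m(n,k,l)$ iff $n\le\tau+1$, and that $\PP(\G)$ with $\G$ maximum has this size iff $n\ge\tau+1$. So it remains to show that every maximum family is standard. By Lemma \ref{lemshift}, this follows from the next two propositions.

\begin{prop}
Every shifted maximum family $\F\subset\V(n,k,l)$ is standard.
\end{prop}
\begin{proof}
If $\F^+=\emptyset$, we are done, so assume that $\F^+\ne\emptyset$. If $n>\tau+1$, then the first inequality in \eqref{eqbig} is strict, and $\F$ is not maximum. Hence $n\le\tau+1$, and we are in case (ii) of the proof of Theorem \ref{thmgen}. Since $\mu(\F)=k/n$, equality holds throughout \eqref{eqchain}, and therefore in \eqref{eqkey}. So every $i\in[n-1]$ is of type (I) or (II).

Some coordinate is of type (II), because $\F^+\ne\emptyset$. If all coordinates were of this type, then \eqref{eqavg} and \eqref{eqrho} would give $\mu(\F^+)=(k-1)/(n-2)$, contradicting \eqref{eqplus}. So there is also a coordinate $p$ of type (I), and $\F$ contains all vectors with $(v_p,v_n)=(1,-1)$.

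Let $i$ be of type (II). Then the intersecting family $\A_i=\B_i$ contains the star with centre $p$. By \eqref{eqrho} it equals this star. Stars with different centres are different, so $p$ is the only coordinate of type (I). We have shown that $\B_p=\emptyset$, and that $\A_i=\B_i$ is the star with centre $p$ for all $i\in[n-1]\setminus\{p\}$.

It follows that $v_p=1$ for every $v\in\F$. If $v_n=1$, consider $\B_i$ for some $i\in S_-(v)$. If $v_n=-1$, consider $\A_i$ for some $i\in S_+(v)\setminus\{p\}$. If $v_n=0$, interchange the last coordinate with a coordinate equal to $-1$. This gives a vector of $\F$ that ends in $-1$ and has the same set $S_+$, so the previous case applies.
\end{proof}

\begin{prop}
If $\F\subset\V(n,k,l)$ is maximum and $\F_{i,j}$ is standard, then $\F$ is standard.
\end{prop}
\begin{proof}
Let $p$ be a coordinate showing that $\F_{i,j}$ is standard. If $p\notin\{i,j\}$, then the shift does not change coordinate $p$, and the claim is clear. So let $p\in\{i,j\}$. The rest of the argument is symmetric in $i$ and $j$.

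Every $u\in\V(n-2,k-1,l-1)$, with coordinates indexed by $[n]\setminus\{i,j\}$, has an extension with $(v_i,v_j)=(1,-1)$ and an extension with $(v_i,v_j)=(-1,1)$. By the description of standard families, exactly one of the two lies in $\F_{i,j}$. Hence exactly one of them lies in $\F$. This splits the vertices of $\Gamma(n-2,k-1,l-1)$ into two classes. There is no edge between the classes, since $\F$ is intersecting. By Lemma \ref{lemblock} one class is empty. Exchanging the names of $i$ and $j$ if necessary, we may assume that $\F$ contains all vectors with $(v_i,v_j)=(1,-1)$.

Let $w\in\V(n,k,l)$ have $w_j=1$ and $w_i\ne1$. Since $k>l$ and $n\ge2k$, there is a $k$-set that contains $S_-(w)\cup\{i\}$ and is disjoint from $S_+(w)$. Take it as $S_+(v)$, and take an $l$-subset of $S_+(w)$ containing $j$ as $S_-(v)$. Then $v\in\F$ and $v$ is antipodal to $w$, so $w\notin\F$. In other words, for $w\in\F$,
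\begin{equation}\label{eqimp}
w_j=1\quad\text{implies}\quad w_i=1.
\end{equation}

Each $w\in\F$ lies in $\F_{i,j}$, possibly after its coordinates $i$ and $j$ are interchanged. If $\F_{i,j}$ is the star with centre $p$, then each $w\in\F$ has $w_i=1$ or $w_j=1$, and so $w_i=1$ by \eqref{eqimp}. Otherwise no $w\in\F$ has $w_i=w_j=1$, and so $w_j\ne1$ for all $w\in\F$ by \eqref{eqimp}. In both cases $\F$ is standard.
\end{proof}

This completes the proof of Theorem \ref{thmext}.

\end{document}
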